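\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\Pone}{\mathbb{P}^1}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\trs}{\mathfrak{t}^{\mathrm{rs}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
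\newcommand{\cN}{\mathcal{N}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\Cells}{Cells}
\newcommand{\tAV}{\widetilde{\AV}}

\title[Kazhdan-Lusztig maps via Chern classes]{Kazhdan-Lusztig maps and Langlands duality via Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a complex connected reductive group $G$, and write $W$ for its Weyl group. Chua used singular supports on the affine flag variety to attach a conjugacy class in $W$ to each two-sided cell of the affine Weyl group. He proved, by means of global Springer theory, that this recovers the Kazhdan-Lusztig map of the dual group. We give a short, case-free proof. It rests on two facts: Chern numbers of subvarieties of an affine Springer fiber detect its reduction types, and these numbers can be carried from $G$ to the dual group by Hecke modifications of the Kostant section. The Hitchin fibration, the support theorem, affine Springer representations and dimension formulas are not used.
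\end{abstract}

\maketitle

\section{Introduction}

\subsection{The finite case}

Throughout, $G$ is a complex connected reductive group and $T\subset B\subset G$ are a maximal torus and a Borel subgroup. The Lie algebras are $\mft\subset\mfb\subset\mfg$, and $\mfn=[\mfb,\mfb]$. We write $W$ for the Weyl group, $\underline W$ for its set of conjugacy classes, and $\underline{\cN_G}$ for the set of nilpotent orbits in $\mfg$. The Springer representation of an orbit $O$, with the constant local system, is denoted $E_O$. It is trivial when $O$ is regular.

An element $w\in W$ gives a Schubert variety in $G/B$. The moment map sends the singular support of its IC sheaf onto a closed subset $\AV_G(w)\subset\mfn$. By work of Barbasch-Vogan, Borho-Brylinski and Joseph \cite{BV82,BV83,BB85,Jos85},
\begin{equation}\label{eqn:finite}
\Ad(G)\AV_G(w)=\overline{O_w},
\end{equation}
where $O_w$ is the orbit whose Springer representation is the special representation attached to the two-sided cell of $w$.

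\subsection{The affine case}

Put $LG=G(\CC((t)))$ and $L\mfg=\mfg((t))$. Let $I\subset G(\CC[[t]])$ be the preimage of $B$, with pro-unipotent radical $I^+$, and let $\Fl=LG/I$. Choose a nondegenerate invariant form on $\mfg$. The pairing $\operatorname{res}\langle-,-\rangle\,dt/t$ identifies $T^*_{gI}\Fl$ with $\Ad(g)\Lie I^+$, and so defines a moment map $\pi\colon T^*\Fl\to L\mfg$. For $w$ in the affine Weyl group $\Waff$, let $\IC_w$ be the IC sheaf of the closure of $IwI/I$, and set
\[
V_w=\pi(SS(\IC_w))\subset\Lie I^+.
\]

A regular semisimple element $\gamma\in L\mfg$ has a \emph{type} in $\underline W$, which records the conjugacy class of its centralizer \cite[\S1]{KL88}. The type depends only on $\chi(\gamma)$, where $\chi\colon\mfg\to\mfc=\mft/\!/W$ is the Chevalley map. Kazhdan and Lusztig \cite[\S9]{KL88} define $\KL_G\colon\underline{\cN_G}\to\underline W$ by sending the orbit of $e$ to the type of a generic element of $e+t\mfg[[t]]$. Lusztig \cite{Lus89} constructs a bijection $\underline c$ from the nilpotent orbits of the dual group $G^\vee$ to the set $\Cells(\Waff)$ of two-sided cells.

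Our purpose is to give a simpler proof of the main theorem of \cite{Chua24}. It concerns the generic type of $V_w$, an invariant proposed by Bezrukavnikov.

\begin{theorem}[{Chua \cite[Theorems 2 and 11]{Chua24}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item The closure of $\chi(V_w)$ in $\mfc(\CC[[t]])$ is irreducible. It has a dense open subset of regular semisimple elements of a single type $\tAV(w)$, and $\tAV$ is constant on two-sided cells.
\item The following diagram commutes.
\[
\begin{tikzcd}
\Cells(\Waff)\arrow[dr,"\tAV"'] & & \underline{\cN_{G^\vee}}\arrow[ll,"\underline c"',"\sim"]\arrow[dl,"\KL_{G^\vee}"]\\
& \underline W &
\end{tikzcd}
\]
\end{enumerate}
\end{theorem}

In \cite{Chua24} the generic type is taken in $V_w$ rather than in its image under $\chi$. This gives the same map; see Remark \ref{rem:definition}.

\subsection{Earlier work and the present proof}

Chua reduces Theorem \ref{thm:main} to an identity of parahoric Kazhdan-Lusztig maps. Building on \cite{Yun21}, he approaches that identity by comparing reduction types for $G$ and $G^\vee$ over their common Chevalley base. We keep this plan, and Sections \ref{sect:arc}--\ref{sect:identity} carry out the reduction.

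The difference lies in the comparison. In \cite{Chua24} it uses the affine Springer action, Yun's global Springer theory and its duality theorem \cite{Yun11,Yun12,Yun14}, and through these Ng\^o's support theorem \cite{Ngo10}. It also needs the dimension formula for affine Springer fibers, codimension formulas in arc spaces, and Lusztig's bounds for representations induced from special ones. We replace all of this by two statements about polynomials in the Chern classes of the standard line bundles on $\Fl$. Proposition \ref{prop:reduction} says that they detect reduction types; it follows quickly from finite Springer theory. Proposition \ref{prop:transfer} says that their nonvanishing passes from $G$ to $G^\vee$; its proof uses the properness of the Beilinson-Drinfeld Grassmannian and Gysin maps for algebraic cycles. The argument is symmetric in the two groups, so no dimension count is needed.

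Several ingredients have precedents. The properties of the Springer sheaf behind Proposition \ref{prop:reduction} are also used in Chua's sequel \cite[Lemma 19]{Chua25}. Yun \cite{Yun26} relates Chern classes on affine Springer fibers to reduction types, using the Hitchin fibration. The description of Higgs bundles by torus bundles on a cameral cover is standard \cite{DG02}, and our Hecke modification is a generic version of the isogeny in Ng\^o's proof of the nonstandard fundamental lemma \cite{Ngo10}. Specializing a correspondence from nearby fibers is a familiar device in Springer theory \cite[\S3.4]{CG97} and in the work of Huybrechts \cite{Huy97}.

\section{Arc spaces}\label{sect:arc}

\subsection{Generic types}

We also write $\chi$ for the quotient $\mft\to\mfc$. Let $\Delta\in\CC[\mfc]$ be the product of all the roots, and let $\trs\subset\mft$ be the locus where it is nonzero. We give $L^+\mfc=\mfc(\CC[[t]])$ and the spaces $t^{-N}\mfg[[t]]$ the Zariski topology, in which closed sets are cut out by polynomials in the Laurent coefficients.

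Let $R=\CC[[t^{1/|W|}]]$, and let $\tau$ be the automorphism multiplying $t^{1/|W|}$ by $e^{2\pi i/|W|}$. An element $a\in L^+\mfc$ is regular semisimple if $\Delta(a)\neq0$. In that case $a=\chi(\xi)$ for some $\xi\in\mft(R)$, and $\tau\xi=v\xi$ for a unique $v\in W$. The conjugacy class of $v$ is the type of $a$, and of any $\gamma\in L\mfg$ with $\chi(\gamma)=a$. Note that it is defined in terms of $(\mft,W)$ alone. The next lemma goes back to \cite[\S6]{KL88}.

\begin{lemma}\label{lem:type}
Let $Z\subset L^+\mfc$ be an irreducible subset containing a regular semisimple element. Then a nonempty open subset of $Z$ consists of regular semisimple elements of a single type, denoted $\type(Z)$.
\end{lemma}

\begin{proof}
Choose $n$ such that $\val\Delta\leq n$ at some point of $Z$. Let $U$ be the open subset of the affine space $\mfc(\CC[t]/t^{n+1})$ where $\Delta\neq0$. Suppose that $a,a'\in L^+\mfc$ reduce to the same point of $U$, and write $a=\chi(\xi)$ with $\tau\xi=v\xi$. The Jacobian of $\chi$ is a multiple of the product of the positive roots, so it has valuation $j\leq n/2$ at $\xi$. By Hensel's lemma there is a unique $\xi'\in\mft(R)$ with $\chi(\xi')=a'$ and $\val(\xi'-\xi)>j$. Uniqueness gives $v^{-1}\tau\xi'=\xi'$. Thus $a$ and $a'$ have the same type.

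The type is therefore a function on $U$. Its level sets are constructible, since they are the intersections of $U$ with the images of the finite-dimensional spaces $\{\xi\in\mft(R/t^{n+1})\mid\tau\xi=v\xi\}$. The closure of the image of $Z$ is an irreducible variety meeting $U$, so one level set contains a nonempty open subset of it. Take the preimage of that subset in $Z$.
\end{proof}

\subsection{Parahoric Kazhdan-Lusztig maps}

All parahoric subgroups $P\subset LG$ will contain $I$. The reductive quotient $G_P=P/P^+$ has Borel subgroup $B_P=I/P^+$ and maximal torus $T$. Its Weyl group $W_P\subset\Waff$ acts faithfully on $\mft$, and we also regard it as a subgroup of $W$. For a subset $S$ of $\mfg_P=\Lie G_P$, we write $S+\Lie P^+$ for its preimage in $\Lie P$.

Call $\gamma\in L\mfg$ topologically nilpotent if $\chi(\gamma)$ lies in $L^+\mfc$ and equals $\chi(0)$ at $t=0$. An element of $\Lie I$ has this property exactly when it lies in $\Lie I^+$.

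Let $O\subset\mfg_P$ be a nilpotent orbit and $e\in O$. Every element of $e+\Lie P^+$ is $P$-conjugate into $\Lie I^+$, hence is topologically nilpotent. The affine space $e+\Lie P^+$ is irreducible, and the regular semisimple Laurent polynomials are dense in it. Define
\[
Z(P,O)=\overline{\chi(e+\Lie P^+)}=\overline{\chi(\overline O+\Lie P^+)}\subset L^+\mfc.
\]
The two closures agree because $\chi$ is continuous and $P$-invariant. The parahoric Kazhdan-Lusztig map $\KL_G^P$ sends $O$ to the type of a generic element of $e+\Lie P^+$. By Lemma \ref{lem:type},
\begin{equation}\label{eqn:KL}
\KL_G^P(O)=\type Z(P,O).
\end{equation}
For $P=G(\CC[[t]])$ this is $\KL_G$.

\section{The map \texorpdfstring{$\tAV$}{AV}}

Singular supports on $\Fl$ are computed by embedding a projective subscheme containing the support into a smooth variety. We use their usual behavior under proper direct images, closed embeddings and smooth inverse images \cite[Propositions 5.4.4 and 5.4.5]{KS90}.

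\begin{lemma}\label{lem:cells}
The set $\chi(V_w)$ depends only on the two-sided cell of $w$.
\end{lemma}

\begin{proof}
The two-sided preorder is generated by the pairs $(w',w)$ such that a shift of $\IC_{w'}$ is a summand of $\IC_s\star\IC_w$ or of $\IC_w\star\IC_s$, with $s$ a simple reflection. It suffices to show $\chi(V_{w'})\subset\chi(V_w)$ for such a pair. Let $P_s=I\cup IsI$.

Up to shift, $\IC_s\star\IC_w$ is obtained by descending $\CC\boxtimes\IC_w$ to $P_s\times^I\Fl$ and pushing forward along the proper action map. Its singular support therefore lies in $P_s\cdot SS(\IC_w)$. In this case $V_{w'}\subset\Ad(P_s)V_w$.

Up to shift, $\IC_w\star\IC_s$ is $q_s^*q_{s*}\IC_w$, where $q_s\colon\Fl\to LG/P_s$ is the natural $\Pone$-bundle. A covector in its singular support is pulled back from a covector $\zeta$ on $LG/P_s$ whose pullback to some point of the same fiber lies in $SS(\IC_w)$. All pullbacks of $\zeta$ have the same image under $\pi$. In this case $V_{w'}\subset V_w$.
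\end{proof}

\begin{lemma}\label{lem:parahoric}
Let $w\in W_P$, and let $O_w\subset\mfg_P$ be the orbit given by \eqref{eqn:finite} for $G_P$. Then $\overline{\chi(V_w)}=Z(P,O_w)$.
\end{lemma}

\begin{proof}
The sheaf $\IC_w$ is the direct image of the corresponding sheaf on $P/I=G_P/B_P$. The annihilator of $\Lie P$ in $L\mfg$ is $\Lie P^+$, so restricting a covector to $P/I$ means reducing it modulo $\Lie P^+$. Hence $V_w=\AV_{G_P}(w)+\Lie P^+$. By \eqref{eqn:finite}, $\Ad(P)V_w=\overline{O_w}+\Lie P^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Each two-sided cell meets some $W_P$ \cite[Theorem 4.8]{Lus89}. Now apply Lemmas \ref{lem:cells}, \ref{lem:parahoric} and \ref{lem:type}.
\end{proof}

\begin{remark}\label{rem:definition}
The preimage in $V_w$ of the open set in Theorem \ref{thm:main}(1) is a nonempty open set of regular semisimple, topologically nilpotent elements of type $\tAV(w)$. It meets every dense open subset of $V_w$. So any dense open subset of $V_w$ of constant type has type $\tAV(w)$, and our map is the one of \cite{Chua24}. We neither use nor reprove the assertion made there that such a subset is dense in $V_w$ itself.

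We apply $\chi$ because $V_w$ is not constant on two-sided cells, contrary to the wording of \cite[Lemma 6]{Chua24}. For $\mathrm{SL}_2$ the two simple reflections $s$ lie in one cell, but the two sets $V_s=\Lie P_s^+$ differ.
\end{remark}

\section{An identity of parahoric Kazhdan-Lusztig maps}\label{sect:identity}

\subsection{Springer representations as polynomials}

Let $\varpi\colon\widetilde\cN\to\cN$ be the Springer resolution of the nilpotent cone of $G_P$. Let $e$ lie in an orbit $O\subset\cN$, and put $\cB_e=\varpi^{-1}(e)$ and $d=\dim\cB_e$. We need three standard facts \cite{BM81,BBM89}.
\begin{enumerate}
\item[(S1)] The group $W_P$ acts on the $G_P$-equivariant complex $R\varpi_*\CC$. The induced action on $H^*_{G_P}(\widetilde\cN)=\CC[\mft]$ is the usual one.
\item[(S2)] The representation $E_O=H^{2d}(\cB_e)^{Z_{G_P}(e)}$ is irreducible. The $E_O$-isotypic summand of $R\varpi_*\CC$ is supported on $\overline O$.
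\item[(S3)] The representation $E_O$ occurs exactly once in $\CC[\mft]_d$, and not in lower degree.
\end{enumerate}
From now on we regard $E_O$ as a subspace of $\CC[\mft]_d$. By a theorem of Macdonald, Lusztig and Spaltenstein \cite[Theorem 5.2.6]{GP00}, the truncated induction
\[
j_{W_P}^WE_O=\sum_{v\in W}vE_O\subset\CC[\mft]_d
\]
is an irreducible $W$-module which occurs once in degree $d$ and not in lower degree. In particular, two truncated inductions of this kind are isomorphic only if they are equal as subspaces of $\CC[\mft]$.

\subsection{The identity}

Let $G'$ be a second connected reductive group; objects attached to it carry a prime. Fix an isomorphism $\XX^*(T')_\QQ\cong\XX^*(T)_\QQ$ that identifies the Weyl groups. Then $G$ and $G'$ share $\mft$, $\trs$, $W$, $\mfc$ and the notion of type. The relation between the two groups is symmetric. We may take $G'=G^\vee$, using a $W$-invariant inner product on $\XX^*(T)_\QQ$.

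\begin{theorem}\label{thm:KL}
Let $P\subset LG$ and $P'\subset LG'$ be parahoric subgroups, and let $O$ and $O'$ be nilpotent orbits of their reductive quotients. If $j_{W_P}^WE_O\cong j_{W_{P'}}^WE_{O'}$, then $Z(P,O)=Z(P',O')$. Consequently
\[
\KL_G^P(O)=\KL_{G'}^{P'}(O').
\]
\end{theorem}

The case where $O$ is special, $G'=G^\vee$ and $P'=G^\vee(\CC[[t]])$ is \cite[Theorem 14]{Chua24}.

\begin{proof}[Proof of Theorem \ref{thm:main}(2), given Theorem \ref{thm:KL}]
Let $O^\vee\in\underline{\cN_{G^\vee}}$. As in \cite{Chua24}, we use Lusztig's description of his bijection \cite[6.5, 6.7]{Lus89}, \cite[Theorem 1.5]{Lus09}: there are a parahoric $P$ and an element $w\in\underline c(O^\vee)\cap W_P$ such that $j_{W_P}^WE_{O_w}\cong E_{O^\vee}$. Lemma \ref{lem:parahoric}, equation \eqref{eqn:KL} and Theorem \ref{thm:KL} give
\[
\tAV(w)=\KL_G^P(O_w)=\KL_{G^\vee}(O^\vee).\qedhere
\]
\end{proof}

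\section{Chern classes on affine Springer fibers}

Let $\gamma\in L\mfg$ be topologically nilpotent. Its affine Springer fiber is
\[
\Fl_\gamma=\{gI\mid\Ad(g^{-1})\gamma\in\Lie I\}=\{gI\mid\Ad(g^{-1})\gamma\in\Lie I^+\}.
\]
A character $\lambda$ of $T=I/I^+$ gives a line bundle $\cL_\lambda=LG\times^I\CC_\lambda$ on $\Fl$. The assignment $\lambda\mapsto c_1(\cL_\lambda)$ extends to a ring homomorphism $\CC[\mft]\to H^*(\Fl)$, written $f\mapsto f(\cL)$.

\begin{definition}
We say that $\gamma$ \emph{detects} $f\in\CC[\mft]_d$ if $\int_Cf(\cL)\neq0$ for some irreducible projective subvariety $C\subset\Fl_\gamma$ of dimension $d$.
\end{definition}

\subsection{Reduction types}

\begin{proposition}\label{prop:reduction}
Let $O\subset\mfg_P$ be a nilpotent orbit.
\begin{enumerate}
\item If $\gamma\in O+\Lie P^+$, then $\gamma$ detects some element of $E_O$.
\item If $\gamma$ detects some element of $E_O$, then $\gamma$ is $LG$-conjugate into $\overline O+\Lie P^+$.
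\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $e\in O$ be the image of $\gamma$. Then $\Fl_\gamma\cap P/I=\cB_e$. Consider the map $\CC[\mft]_d\to H^{2d}(\cB_e)$ sending $f$ to the restriction of $f(\cL)$. It is $W_P$-equivariant by (S1) and lands in the $Z_{G_P}(e)$-invariants. It is nonzero because some $\cL_\lambda$ is ample on $P/I$. By (S2), (S3) and Schur's lemma, it is nonzero on $E_O$. A nonzero class of top degree has nonzero integral over some component of $\cB_e$.

(2) Let $\mfn_P=\Lie I^+/\Lie P^+$. Reducing $\Ad(g^{-1})\gamma$ modulo $\Lie P^+$ defines a morphism
\[
\Fl_\gamma\longrightarrow[\mfn_P/B_P]=[\widetilde\cN/G_P],
\]
under which $f\in H^*_{G_P}(\widetilde\cN)$ pulls back to $f(\cL)$. Suppose $\gamma$ is not conjugate into $\overline O+\Lie P^+$. Then this pullback factors through the $W_P$-equivariant restriction map
\[
\CC[\mft]=H^*_{G_P}(\cN,R\varpi_*\CC)\longrightarrow H^*_{G_P}(\cN\setminus\overline O,R\varpi_*\CC).
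\]
By (S2) the target contains no copy of $E_O$. So $f(\cL)$ vanishes on $\Fl_\gamma$ for all $f\in E_O$.
\end{proof}

\subsection{Changing the group}

Let $\kappa\colon\mfc\to\mfg'$ be a Kostant section. The next statement is proved in Section \ref{sect:hecke}.

\begin{proposition}\label{prop:transfer}
Let $\gamma\in\mfg[t,t^{-1}]$ be regular semisimple and topologically nilpotent, and put $\gamma'=\kappa(\chi(\gamma))\in\mfg'[t]$. If $\gamma$ detects $f$, then $\gamma'$ detects $uf$ for every $u\in W$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:KL}, given Proposition \ref{prop:transfer}]
Fix $e\in O$, and let $\gamma\in e+\Lie P^+$ be a regular semisimple Laurent polynomial. By Proposition \ref{prop:reduction}(1), $\gamma$ detects some $f\in E_O$. By hypothesis we can write $f=\sum_{u\in W}u^{-1}f_u$ with $f_u\in E_{O'}$. Then $\gamma$ detects one of the terms $u^{-1}f_u$, so $\gamma'$ detects $f_u$. Proposition \ref{prop:reduction}(2) for $G'$ gives
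\[
\chi(\gamma)=\chi(\gamma')\in Z(P',O').
\]
Such $\gamma$ are dense in $e+\Lie P^+$, so $Z(P,O)\subset Z(P',O')$. Exchanging $G$ and $G'$ gives equality. The last assertion follows from \eqref{eqn:KL}.
\end{proof}

\section{Hecke modifications}\label{sect:hecke}

To prove Proposition \ref{prop:transfer}, we deform $\gamma$ so that it becomes regular semisimple at $t=0$. The line bundles $\cL_\lambda$ are then described by divisors on a cameral cover, which is the same for $G$ and $G'$. We use these divisors to build a family for $G'$, and then undo the deformation.

\subsection{Eigenframes}

A \emph{$G$-family} over a reduced scheme $Y$ consists of a $G$-bundle $\cE$ on $Y\times\Aone$, a section $\varphi$ of $\ad\cE$, and a $B$-reduction $\cE_B$ of $\cE|_{t=0}$ such that $\varphi|_{t=0}$ lies in $\ad\cE_B$. It determines line bundles $\cL_\lambda=\cE_B\times^B\CC_\lambda$ on $Y$ and morphisms
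\[
a=\chi(\varphi)\colon Y\times\Aone\to\mfc,\qquad \mu\colon Y\to\mfb/\mfn=\mft,
\]
where $\mu$ is the image of $\varphi|_{t=0}$. The unramified part of its cameral cover is
\[
X=\{(y,t,\xi)\in Y\times\Aone\times\trs\mid\chi(\xi)=a(y,t)\}.
\]
This is a $W$-torsor over an open subset of $Y\times\Aone$.

An \emph{eigenframe} at $(y,t,\xi)\in X$ is a frame of $\cE$ at $(y,t)$ in which $\varphi$ equals $\xi$. Eigenframes form a $T$-torsor $\cD$ on $X$. Wherever $\cE$ is trivialized, $\cD$ is pulled back from the $T$-torsor
\begin{equation}\label{eqn:universal}
G\times\trs\to\mfg\times_\mfc\trs,\qquad(g,\xi)\mapsto(\Ad(g)\xi,\xi).
\end{equation}
Put $\cD_\lambda=\cD\times^T\CC_\lambda$.

\begin{lemma}\label{lem:eigen}
\leavevmode
\begin{enumerate}
\item For $v\in W$ we have $v^*\cD_{v\lambda}\cong\cD_\lambda$.
\item Over $\mu^{-1}(\trs)$, the bundle $\cL_\lambda$ is the pullback of $\cD_\lambda$ along $y\mapsto(y,0,\mu(y))$.
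\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\dot v\in N_G(T)$ lift $v$. The map $g\mapsto g\dot v^{-1}$ takes eigenframes for $\xi$ to eigenframes for $v\xi$, and twists the action of $T$ by $v$.

(2) Let $U$ be the unipotent radical of $B$. For regular $\mu$ we have $\mu+\mfn=\Ad(U)\mu$. So one eigenframe at $(y,0,\mu(y))$ lies in $\cE_B$, and hence all do. They form a $T$-reduction of $\cE_B$.
\end{proof}

We now begin the proof of Proposition \ref{prop:transfer}. Fix $u\in W$, and fix an irreducible projective variety $C\subset\Fl_\gamma$ of dimension $d=\deg f$ with $\int_Cf(\cL)\neq0$.

\subsection{Deformation}

Choose $\rho\in\trs$. Take $N$ so large that $\gamma$ lies in $\mfg_N=\bigoplus_{-N\leq j<N}t^j\mfg$ and
\[
t^N\mfg[[t]]\subset\Ad(g)\Lie I^+\subset\Ad(g)\Lie I\subset t^{-N}\mfg[[t]]\qquad\text{for all }gI\in C.
\]
Define
\[
Y=\{(gI,x,\epsilon)\in C\times\mfg_N\times\CC\mid\Ad(g^{-1})x\in\epsilon\rho+\Lie I^+\}.
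\]
The spaces $\mfg_N\cap\Ad(g)\Lie I\cong\Ad(g)\Lie I/t^N\mfg[[t]]$ form a vector bundle on $C$ that surjects onto the trivial bundle $\mft$. Hence $Y$ is a vector bundle over $C$, and $Y_0=\{\epsilon=0\}$ is a subbundle of corank one. The map
\[
i\colon C\to Y_0\subset Y,\qquad gI\mapsto(gI,\gamma,0)
\]
is a section. It is therefore a regular embedding into both $Y_0$ and $Y$, even if $C$ is singular.

By Beauville-Laszlo gluing \cite[\S1.4]{Zhu17}, the map $Y\to C\subset\Fl$ gives a $G$-bundle on $Y\times\Aone$, trivialized where $t\neq0$, with a $B$-reduction at $t=0$. By the definition of $Y$, the section $\varphi=x(t)$ extends across $t=0$ and makes this a $G$-family with $\mu=\epsilon\rho$. Its line bundles $\cL_\lambda$ are pulled back from $\Fl$. From now on $a$, $X$ and $\cD$ refer to this family.

\subsection{An equivariant divisor}

Choose $t_0\in\CC^\times$ with $\gamma(t_0)$ regular semisimple. The base of \eqref{eqn:universal} is finite over the regular semisimple locus of $\mfg$, and $T$-torsors over semilocal rings are trivial. So there is a polynomial $H$ on $\mfg$, with $H(\gamma(t_0))\neq0$, such that \eqref{eqn:universal} has a section over $\{H\neq0\}$. For $y=(gI,x,\epsilon)$ put
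\[
h(y,t)=t^\ell H(x(t)),
\]
with $\ell$ so large that $h$ is a polynomial in $t$ divisible by $t$. Replace $Y$ by the open neighborhood of $i(C)$ on which $h(y,t_0)\neq0$, and shrink $Y_0$ accordingly. Then
\begin{equation}\label{eqn:h}
h(y,-)\neq0\ \text{ for all }y\in Y,\qquad h(y,-)\ \text{ is independent of }y\in i(C).
\end{equation}

The torsor $\cD$ has a section over $\{h\neq0\}\subset X$. This gives a rational section of each $\cD_\lambda$. Its Cartier divisor $A_\lambda$ is supported in $\{h=0\}$ and is additive in $\lambda$. Choose an integer $m\geq1$ with $m\XX^*(T')\subset\XX^*(T)$, put $M=m|W|$, and define
\[
D_\lambda=\sum_{v\in W}v^*A_{mv\lambda}\qquad\text{for }\lambda\in\XX^*(T').
\]
These divisors are again additive in $\lambda$ and supported in $\{h=0\}$. By construction and by Lemma \ref{lem:eigen}(1),
\begin{equation}\label{eqn:D}
v^*D_{v\lambda}=D_\lambda\quad(v\in W),\qquad\mathcal O_X(D_\lambda)\cong\cD_{M\lambda}.
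\end{equation}

\subsection{Modifying the Kostant section}

\begin{lemma}\label{lem:family}
There are an irreducible variety $Y'$, a proper, surjective, generically finite map $p\colon Y'\to Y$, and a $G'$-family $(\cE',\varphi',\cE'_{B'})$ over $Y'$ with the following properties.
\begin{enumerate}
\item Over $\{h\neq0\}\subset Y'\times\Aone$, the bundle $\cE'$ has a trivialization in which $\varphi'=\kappa(a)$.
\item Over $\{\epsilon\neq0\}\subset Y'$, we have $\cL'_{u\lambda}\cong p^*\cL_{M\lambda}$ for all $\lambda\in\XX^*(T')$.
\end{enumerate}
Here $h$, $a$ and $\epsilon$ are pulled back along $p$.
\end{lemma}

\begin{proof}
Since $\trs$ is open in an affine space, every $T'$-torsor on it is trivial. So there is a morphism $k\colon\trs\to G'$ with $\Ad(k(\xi))\xi=\kappa(\chi(\xi))$. In other words, $k(\xi)$ is an eigenframe for $\kappa(a)$ on the trivial bundle.

\emph{Step 1: the generic point.} Let $K$ be an algebraic closure of $\CC(Y)$. Let $t_1,\dots,t_n\in K$ be the distinct roots of $h$ that lie in the image of the curve $X_K$. Choose $z_j\in X_K$ above $t_j$. As $X_K\to\Aone_K$ is \'etale, the branch through $z_j$ is an element $\xi_j\in\trs(K[[t-t_j]])$. Define $\nu_j\in\XX_*(T')$ and $g_j\in G'(K((t-t_j)))$ by
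\[
\langle\lambda,\nu_j\rangle=\operatorname{mult}_{z_j}D_\lambda,\qquad g_j=k(\xi_j)\,(t-t_j)^{-\nu_j}.
\]
Modify the trivial $G'$-bundle on $\Pone_K$ at each $t_j$ by declaring $g_j$ to be a regular frame there. Call the result $\cE'$.

Since $\Ad(g_j^{-1})\kappa(a)=\xi_j$, the section $\varphi'=\kappa(a)$ of $\ad\cE'$ is regular on $\Aone_K$. Its value at $t=0$ is conjugate to the regular element $u(\epsilon\rho)$. We can therefore choose a $B'$-reduction at $0$ so as to get a $G'$-family over $K$ with $\mu'=u(\epsilon\rho)$. Its cover is again $X_K$.

The eigenframe $k(\xi)$ is a section of $\cD'$ over $\{h\neq0\}$. We claim that the resulting rational section of $\cD'_\lambda$ has divisor $D_\lambda$ on $X_K$. Every zero of $h$ on $X_K$ has the form $vz_j$ with $v\in W$. At that point $g_j\dot v^{-1}$ is a regular eigenframe. Up to a factor in $T'(K[[t-t_j]])$, the eigenframe $k(v\xi_j)$ equals
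\[
k(\xi_j)\dot v^{-1}=g_j\dot v^{-1}\,(t-t_j)^{v\nu_j}.
\]
So the section has order $\langle\lambda,v\nu_j\rangle=\operatorname{mult}_{z_j}D_{v^{-1}\lambda}$ there. By \eqref{eqn:D} this equals $\operatorname{mult}_{vz_j}D_\lambda$, as claimed.

\emph{Step 2: taking the closure.} Let $\mathcal G$ classify $n$ points of $\Pone$, a $G'$-bundle on $\Pone$ trivialized away from these points, and a $B'$-reduction at $0$. It is a $G'/B'$-bundle over the Beilinson-Drinfeld Grassmannian, so it is ind-proper \cite[Theorem 3.1.3]{Zhu17}. Step 1 gives a map $\operatorname{Spec}K\to Y\times\mathcal G$. Let $Y'$ be the normalization of the closure of its image. The projection $p\colon Y'\to Y$ is proper and surjective, and it is generically finite because $\CC(Y')\subset K$.

The bundle $\cE'$ and its reduction at $0$ are now defined over $Y'$. The graphs of the $t_j$ in $Y'\times\Aone$ lie in $\{h=0\}$, since they do generically. Thus $\cE'$ is trivialized on $\{h\neq0\}$.

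The schemes $Y'\times\Aone$ and $X'=X\times_YY'$ are smooth curves over $Y'$, hence normal. In each of them the hypersurface $\{h=0\}$ is quasi-finite over $Y'$ by \eqref{eqn:h}, so all of its components dominate $Y'$. Orders of zeros and poles along these components can therefore be computed over $K$.

It follows first that $\varphi'=\kappa(a)$ extends to a section of $\ad\cE'$ on all of $Y'\times\Aone$. By continuity we get a $G'$-family over $Y'$ with $\mu'=u(\epsilon\rho)$, and it satisfies (1). It follows next that the rational section of $\cD'_\lambda$ given by $k(\xi)$ has divisor $p^*D_\lambda$ on all of $X'$. By \eqref{eqn:D}, $\cD'_\lambda\cong p^*\cD_{M\lambda}$.

Finally, let $\sigma$ be the section $y\mapsto(y,0,\epsilon\rho)$ of $X'$ over $\{\epsilon\neq0\}$. Lemma \ref{lem:eigen}, applied to both families, gives
\[
\cL'_{u\lambda}\cong\sigma^*u^*\cD'_{u\lambda}\cong\sigma^*\cD'_\lambda\cong\sigma^*p^*\cD_{M\lambda}\cong p^*\cL_{M\lambda}.\qedhere
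\]
\end{proof}

\subsection{Specialization}

A regular embedding has refined Gysin maps on Chow groups. They commute with proper pushforward and with Chern classes, and they are compatible with composition of embeddings \cite[Theorem 6.2, Proposition 6.3, Theorem 6.5]{Ful98}. The Gysin map of a principal divisor kills every cycle lying over that divisor, because the normal bundle is trivial \cite[Proposition 2.6, Corollary 6.3]{Ful98}.

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
The scheme $C'=p^{-1}(i(C))$ is proper. Consider the $d$-dimensional cycle class $z=i^![Y']$ on $C'$. It satisfies
\[
p_*z=i^!p_*[Y']=\deg(p)\,[C].
\]

Let $\lambda\in\XX^*(T')$ and $\mathcal M=\cL'_{u\lambda}\otimes p^*\cL_{M\lambda}^{-1}$. By Lemma \ref{lem:family}(2), the class $c_1(\mathcal M)\cap[Y']$ is represented by a cycle lying over the principal divisor $Y_0$. Since $i$ factors through $Y_0$,
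\[
c_1(\mathcal M)\cap z=i^!\bigl(c_1(\mathcal M)\cap[Y']\bigr)=0.
\]
So $c_1(\cL'_{u\lambda})$ and $c_1(p^*\cL_{M\lambda})$ act in the same way on $z$. Chern classes commute and $\XX^*(T')$ spans $\mft^*$, whence
\begin{equation}\label{eqn:numbers}
\int_z(uf)(\cL')=M^d\int_zp^*f(\cL)=M^d\deg(p)\int_Cf(\cL)\neq0.
\end{equation}

Over $C'$ we have $a=\chi(\gamma)$, and by \eqref{eqn:h} the function $h$ is a fixed nonzero polynomial in $t$. So Lemma \ref{lem:family}(1) trivializes $\cE'$ over the product of $C'$ with a fixed punctured neighborhood of $0$, and in this trivialization $\varphi'=\gamma'$. Together with the $B'$-reduction, this defines a morphism $q\colon C'\to\Fl'$. Its image lies in $\Fl'_{\gamma'}$, and it pulls the standard line bundles back to the $\cL'_\lambda$. By \eqref{eqn:numbers}, the class $(uf)(\cL')$ has nonzero integral over the $d$-cycle $q_*z$, hence over one of its components. Thus $\gamma'$ detects $uf$.
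\end{proof}

This completes the proofs of Theorems \ref{thm:KL} and \ref{thm:main}.

\section{Consequences}

Yun \cite{Yun21} proved that $\KL_{G^\vee}$ is injective. We have not used this. As noted in \cite{Chua24}, it combines with Theorem \ref{thm:main} to show that $\tAV$ is injective.

Theorem \ref{thm:KL} does not require either orbit to be special, so it also contains the generalization in \cite[\S8]{Chua24}.

\begin{corollary}
Let $P\subset LG$ and $Q\subset LG^\vee$ be parahoric subgroups, with nilpotent orbits $O$ and $O'$ in their reductive quotients. Suppose that $E_O$ and $E_{O'}$ are truncated inductions of one special representation $E$ of a reflection subgroup $W_1\subset W_P\cap W_Q$. Then $\KL_G^P(O)=\KL_{G^\vee}^Q(O')$.
\end{corollary}

\begin{proof}
Truncated induction is transitive, so $j_{W_P}^WE_O\cong j_{W_1}^WE\cong j_{W_Q}^WE_{O'}$.
\end{proof}

\subsection{Strata}

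With $G'=G$, Theorem \ref{thm:KL} says that $\KL_G^P(O)$ depends only on $j_{W_P}^WE_O$. These representations label Lusztig's strata of $G$, so this is one implication in his conjecture \cite[6.4]{Lus15} that the strata are the fibers of the parahoric Kazhdan-Lusztig maps. Chua \cite[Theorem 7]{Chua25} has proved the full conjecture with a case-by-case analysis. Our argument does not address the other implication.

\begin{thebibliography}{99}

\bibitem{BV82} D. Barbasch and D. Vogan, \emph{Primitive ideals and orbital integrals in complex classical groups}, Math. Ann. \textbf{259} (1982).

\bibitem{BV83} D. Barbasch and D. Vogan, \emph{Primitive ideals and orbital integrals in complex exceptional groups}, J. Algebra \textbf{80} (1983).

\bibitem{BB85} W. Borho and J.-L. Brylinski, \emph{Differential operators on homogeneous spaces. III}, Invent. Math. \textbf{80} (1985).

\bibitem{BBM89} W. Borho, J.-L. Brylinski and R. MacPherson, \emph{Nilpotent orbits, primitive ideals, and characteristic classes}, Progr. Math. 78, Birkh\"auser, 1989.

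\bibitem{BM81} W. Borho and R. MacPherson, \emph{Repr\'esentations des groupes de Weyl et homologie d'intersection pour les vari\'et\'es nilpotentes}, C. R. Acad. Sci. Paris S\'er. I \textbf{292} (1981).

\bibitem{CG97} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem{Chua24} A. Chua, \emph{Kazhdan-Lusztig map and Langlands duality}, arXiv:2403.07080.

\bibitem{Chua25} A. Chua, \emph{Minimal reduction type and affine Springer fibers}, arXiv:2504.05113.

\bibitem{DG02} R. Donagi and D. Gaitsgory, \emph{The gerbe of Higgs bundles}, Transform. Groups \textbf{7} (2002).

\bibitem{Ful98} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GP00} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori-Hecke algebras}, Oxford Univ. Press, 2000.

\bibitem{Huy97} D. Huybrechts, \emph{Birational symplectic manifolds and their deformations}, J. Differential Geom. \textbf{45} (1997).

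\bibitem{Jos85} A. Joseph, \emph{On the associated variety of a primitive ideal}, J. Algebra \textbf{93} (1985).

\bibitem{KS90} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{KL88} D. Kazhdan and G. Lusztig, \emph{Fixed point varieties on affine flag manifolds}, Israel J. Math. \textbf{62} (1988).

\bibitem{Lus89} G. Lusztig, \emph{Cells in affine Weyl groups. IV}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{36} (1989).

\bibitem{Lus09} G. Lusztig, \emph{Unipotent classes and special Weyl group representations}, J. Algebra \textbf{321} (2009).

\bibitem{Lus15} G. Lusztig, \emph{On conjugacy classes in a reductive group}, in: Representations of reductive groups, Progr. Math. 312, Birkh\"auser, 2015.

\bibitem{Ngo10} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES \textbf{111} (2010).

\bibitem{Yun11} Z. Yun, \emph{Global Springer theory}, Adv. Math. \textbf{228} (2011).

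\bibitem{Yun12} Z. Yun, \emph{Langlands duality and global Springer theory}, Compos. Math. \textbf{148} (2012).

\bibitem{Yun14} Z. Yun, \emph{The spherical part of the local and global Springer actions}, Math. Ann. \textbf{359} (2014).

\bibitem{Yun21} Z. Yun, \emph{Minimal reduction type and the Kazhdan-Lusztig map}, Indag. Math. \textbf{32} (2021).

\bibitem{Yun26} Z. Yun, \emph{Perverse filtration on the cohomology of affine Springer fibers}, arXiv:2606.01507.

\bibitem{Zhu17} X. Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake equivalence}, in: Geometry of moduli spaces and representation theory, IAS/Park City Math. Ser. 24, Amer. Math. Soc., 2017.

\end{thebibliography}

\end{document}
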